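\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\qpr}{\mathbb{Q}}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}

\begin{document}

\title[Existence of the integrated density of states on the Sierpi\'nski gasket]
{Integrated density of states for subordinate Brownian motions in Poissonian potentials on the Sierpi\'nski gasket: a short proof of existence}
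\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kaleta and Pietruska-Pa{\l}uba that a subordinate Brownian motion on the Sierpi\'nski gasket, perturbed by a Poissonian potential, has an integrated density of states. Their logarithmic moment condition on the subordinator turns out to be unnecessary.

\bigskip
\noindent
2020 {\it MS Classification}: Primary 60H25, 60J35; Secondary 47D08, 28A80
\end{abstract}

\maketitle

\section{Introduction}

The integrated density of states (IDS) counts the energy levels of a random Schr\"odinger operator per unit volume. One restricts the operator to a large bounded set, divides the counting measure of the eigenvalues by the volume, and lets the set grow. In $\mathbb R^d$ a nonrandom limit exists because the usual models are ergodic under translations, see \cite[Chapter VI]{CL}. The Sierpi\'nski gasket has no translations, so another argument is needed there.

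For the Brownian motion among Poissonian obstacles on the gasket, the IDS was constructed by Pietruska-Pa{\l}uba \cite{PP}. Shima \cite{Sh} treated nested fractals and Poissonian potentials of finite range, using Dirichlet--Neumann bracketing and the law of large numbers. His method, which Shou, Wang and Zhang \cite{SWZ} adapted to the gasket graph, relies on the locality of the Laplacian $\mathcal L$.

Kaleta and Pietruska-Pa{\l}uba \cite[Theorem 3.2]{KP} proved that the IDS exists, and is the same for Dirichlet and Neumann conditions, for the generally nonlocal operators
\[
\phi(-\mathcal L)+V .
\]
Here $\phi$ is the Laplace exponent of a subordinator and $V$ is a Poissonian potential whose profile may be singular and of infinite range. Their proof writes the traces of the semigroups in terms of bridge measures. It needs tail bounds for the suprema of the subordinate process, estimates for sums of heat kernels over the fibres of a projection, an identity between free and reflected bridges, and a variance computation on pairs of paths. The later existence proofs on nested fractals, for alloy-type potentials \cite{BKOP1} and for Poissonian ones \cite{BKOP2}, follow the same method.

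In this paper we prove the theorem of \cite{KP} without these tools (Theorem \ref{th:main}). The hypotheses on the potential are unchanged, and one of the two hypotheses on the subordinator is dropped. The idea is to kill the Brownian motion at the vertices of all cells of a fixed size $2^k$ \emph{before} subordinating it. The resulting process cannot jump from one cell to another. The proof then has two parts.
\begin{enumerate}
\item[(1)] Killing at finitely many points changes the Brownian resolvent by an operator of finite rank. It follows that the normalized Dirichlet and Neumann traces both lie within $3^{1-k}$ of an average of single-cell traces, whatever the potential and the subordinator.
\item[(2)] A single-cell trace is a bounded, monotone and $L^1$-Lipschitz function of the potential on that cell. The almost sure convergence of the averages is then an elementary statement about the Poisson cloud, in which the Markov process plays no further role.
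\end{enumerate}

Several ingredients come from earlier work. The finite rank comparison of Dirichlet and Neumann Laplacians is classical on finitely ramified fractals \cite{F,KL}, and cutting into independent cells is the strategy of \cite{Sh,SWZ}. The domination of a subordinate killed process by the killed subordinate one is found in Song and Vondra\v{c}ek \cite{SV}. From \cite{KP} we take the separate treatment of means and fluctuations, the truncation of the profile, the removal of a nonnegative potential from error terms, and the periodized cloud, which goes back to Sznitman \cite{Sz}. Our contribution is the comparison (1) for nonlocal operators with a potential, and the resulting reduction to (2). No result of \cite{KP} is used. Apart from general facts about symmetric Markov processes, we quote only the basic properties {\bf (Z1)}, {\bf (Z2)} of the free and reflected Brownian motions, two processes that are needed to state the theorem.

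Section \ref{sec:basic} describes the model and introduces the single-cell traces. Section \ref{sec:conv} carries out steps (1) and (2).

\section{Basic definitions and preliminary results}\label{sec:basic}

\subsection{The gasket and its projections}

Let $\cG_0$ be the Sierpi\'nski gasket with vertices $0$, $v_1=(1,0)$, $v_2=(\frac12,\frac{\sqrt3}2)$. Put $\cG_M=2^M\cG_0$ for $M\in\mathbb Z_+$, and $\cG=\bigcup_M\cG_M$. We write $d$ for the shortest path metric, $B(x,r)$ for its balls, and $m$ for the Hausdorff measure with $m(\cG_M)=3^M$. The translates of $\cG_M$ that make up $\cG$ are called \emph{$M$-cells}, and $\cV_M$ is the set of their vertices. Two distinct $M$-cells can meet only at a vertex.

Give the point $iv_1+jv_2\in\cV_0$ the label $i-j \bmod 3$. The three vertices of any cell then have different labels. The projection $\pi_M:\cG\to\cG_M$ of \cite{PP,KP} acts on each $M$-cell as the isometry onto $\cG_M$ that preserves these three labels. The midpoint of a side of a cell carries the label of the opposite vertex, so by repeated subdivision $\pi_M$ preserves all labels. Hence
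\begin{equation}\label{eq:comp}
\pi_n\circ\pi_M=\pi_n,\qquad n\le M .
\end{equation}

\subsection{The Brownian motion and subordinate processes}

Let $Z=(Z_u,\pr_x)$ be the Brownian motion on $\cG$, let $Z^M=\pi_M(Z)$ be the reflected Brownian motion, and put $d_s=2\log3/\log5$. The first of the following facts is due to Barlow and Perkins \cite{BP}. For the second see \cite{PP} and \cite[Section 4]{KOP}.
\begin{itemize}
\item[\bf (Z1)] $Z$ is a conservative $m$-symmetric Feller diffusion. Its transition density is continuous and satisfies $0<g(u,x,y)\le c\,u^{-d_s/2}$.
\item[\bf (Z2)] The law of $Z^M$ under $\pr_x$ depends only on $\pi_M(x)$, and $Z^M$ is an $m$-symmetric Feller diffusion on $\cG_M$.
\end{itemize}

Let $S$ be a subordinator independent of $Z$. Denote by $\eta_t$ the law of $S_t$ on $[0,\infty)$ and by $\phi$ the Laplace exponent, so that $\int\ee^{-\lambda u}\eta_t(\dd u)=\ee^{-t\phi(\lambda)}$. The following is in force throughout.

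\begin{assumption}\label{ass}
For every $t>0$ one has $\eta_t(\{0\})=0$ and $\int_{(0,\infty)}u^{-d_s/2}\,\eta_t(\dd u)<\infty$.
\end{assumption}

The subordinate Brownian motion is $X_t=Z_{S_t}$, and its reflected version is $X^M_t=\pi_M(X_t)$. By {\bf (Z1)} and Assumption \ref{ass}, the measure $m$ is invariant for $X$, and $X$ has the transition density
\begin{equation}\label{eq:p}
p(t,x,y)=\int g(u,x,y)\,\eta_t(\dd u)\le c(t)<\infty .
\end{equation}

\subsection{Poissonian potentials and Feynman--Kac semigroups}

Fix a measurable profile $W:\cG\times\cG\to[0,\infty)$. A countable set $\cN\subset\cG$ generates the potential
\[
V_{\cN}(x)=\sum_{y\in\cN}W(x,y)\in[0,\infty].
\]
Let $\cP$ be a Poisson cloud on $\cG$ with intensity $\nu m$, $\nu>0$, defined on a probability space $(\Omega,\mathcal M,\qpr)$ and independent of $(Z,S)$. The Poissonian potential is $V=V_{\cP}$. A function $U\geq0$ is in the local Kato class if $\lim_{t\searrow0}\sup_x\ex_x\int_0^t(U\1_B)(X_s)\dd s=0$ for every ball $B$. The conditions imposed on $W$ in \cite{KP} are as follows.
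\begin{itemize}
\item[\bf (W1)] Each $W(\cdot,y)$ is in the local Kato class, and for some $h\in L^1(\cG,m)$ one has $W(x,y)\le h(y)$ whenever $d(y,0)\ge2d(x,0)$.
\item[\bf (W2)] The numbers $\delta_n=\sup_{x\in\cG}\int_{B(x,2^{n/4})^c}W(x,y)\,m(\dd y)$ satisfy $\sum_{n\ge1}\delta_n<\infty$.
\item[\bf (W3)] There is $M_0$ such that for every $M\ge M_0$ and every fibre $F=\pi_M^{-1}(\pi_M(y))$, $y\in\cG$,
\[
V_F(\pi_M(x))\le V_F(\pi_{M+1}(x)),\qquad x\in\cG .
\]
\end{itemize}

We need {\bf (W1)} only to know that $V$ is almost surely locally integrable. To see this, note that $y\mapsto\int_0^tp(s,0,y)\dd s$ is positive and lower semicontinuous, hence bounded away from zero on balls. Thus local Kato functions are locally integrable. On $\cG_M$ we have $V\le V_{\cP\cap B(0,2^{M+1})}+\sum_{y\in\cP}|h(y)|$. The first term is almost surely a finite sum of such functions, and the second has finite mean.

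For a locally integrable $V\ge0$, and with $\tau_{\cG_M}=\inf\{s\ge0:X_s\notin\cG_M\}$, the formulas
\begin{align*}
T^{D,M}_tf(x)&=\ex_x\Big[\ee^{-\int_0^tV(X_s)\dd s}f(X_t);\ t<\tau_{\cG_M}\Big],\\
T^{N,M}_tf(x)&=\ex_x\Big[\ee^{-\int_0^tV(X^M_s)\dd s}f(X^M_t)\Big]
\end{align*}
define strongly continuous semigroups of symmetric contractions on $L^2(\cG_M,m)$, see \cite[Chapters 4 and 6]{FOT}. These operators are Hilbert--Schmidt, as the proof of Proposition \ref{prop:sandwich} will show. For $\bullet\in\{D,N\}$, let $\ee^{-t\lambda_j^{\bullet,M}}$, $j\geq1$, be the eigenvalues of $T^{\bullet,M}_t$. We study the random measures
\[
l^\bullet_M=3^{-M}\sum_{j\ge1}\delta_{\lambda_j^{\bullet,M}}
\]
on $\mathbb R_+=[0,\infty)$. Their Laplace transforms $L^\bullet_M$ will be used in the form
\begin{equation}\label{eq:HS}
L^\bullet_M(2t)=\int\ee^{-2t\lambda}\,l^\bullet_M(\dd\lambda)=3^{-M}\big\|T^{\bullet,M}_t\big\|_{HS}^2 .
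\end{equation}
The Hilbert--Schmidt norm is the $L^2$ norm of the kernel. Kernels therefore need only be defined almost everywhere, and all relations between them are meant in this sense.

\subsection{Single-cell traces}\label{sec:cell}

From now until Section \ref{sec:end} we fix $t>0$ and an integer $k\ge1$. Let
\[
\sigma=\inf\{u\ge0:Z_u\in\cV_k\}.
\]
Before time $\sigma$ the continuous path $Z$ stays in one $k$-cell. For $M\ge k$ we have $\pi_M^{-1}(\cV_k\cap\cG_M)=\cV_k$, and therefore
\begin{equation}\label{eq:sigma}
\sigma=\inf\{u\ge0:Z^M_u\in\cV_k\},\qquad\text{and}\quad Z^M=Z\ \text{ on }[0,\sigma)\ \text{ if }Z_0\in\cG_M .
\end{equation}
For a Borel function $U:\cG\to[0,\infty]$, define the kernel $q_U$ by
\[
\int_{\cG}q_U(x,y)f(y)\,m(\dd y)=\ex_x\Big[\ee^{-\int_0^tU(X_s)\dd s}f(X_t);\ S_t<\sigma\Big].
\]
By \eqref{eq:p} it exists and $0\le q_U\le c(t)$. It vanishes unless $x$ and $y$ lie in the same $k$-cell. The letter $\Delta$ will always denote a $k$-cell, and double integrals are taken with respect to $m\otimes m$. We define the single-cell traces and their averages over $\cG_M$, $M\ge k$, by
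\[
\Theta_\Delta(U)=3^{-k}\iint_{\Delta\times\Delta}q_U^2,\qquad
A_M(U)=3^{k-M}\sum_{\Delta\subset\cG_M}\Theta_\Delta(U)=3^{-M}\iint_{\cG_M\times\cG_M}q_U^2 .
\]

\begin{lemma}\label{lem:cell}
There is a constant $K=K(t,k)$ such that for all $\Delta$ and all Borel $U,U':\cG\to[0,\infty]$:
\begin{itemize}
\item[(a)] $\Theta_\Delta(U)$ lies in $[0,K]$, depends only on $U|_\Delta$, and is nonincreasing in $U$;
\item[(b)] $\Theta_\Delta(U)-\Theta_\Delta(U+U')\le K\,3^{-k}\int_\Delta U'\,\dd m$;
\item[(c)] $A_M(U\circ\pi_n)=A_n(U)$ whenever $k\le n\le M$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $K=\max\{3^kc(t)^2,\,2tc(t)\}$. Part (a) is immediate from the definition. For (b), use $q_U^2-q_{U+U'}^2\le2c(t)(q_U-q_{U+U'})$. Since $1-\ee^{-z}\le z$ and $m$ is invariant,
\[
\iint_{\Delta\times\Delta}(q_U-q_{U+U'})\le\int_{\cG}\ex_x\Big[\int_0^t(U'\1_\Delta)(X_s)\,\dd s\Big]m(\dd x)=t\int_\Delta U'\,\dd m .
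\]
For (c), {\bf (Z2)} and \eqref{eq:sigma} give $q_{U\circ\pi_n}(x,y)=q_U(\pi_n(x),\pi_n(y))$ on $\Delta\times\Delta$, so $\Theta_\Delta(U\circ\pi_n)=\Theta_{\pi_n(\Delta)}(U)$. Every $k$-cell of $\cG_n$ is the image of exactly $3^{M-n}$ of the $k$-cells of $\cG_M$, and (c) follows.
\end{proof}

\section{Convergence}\label{sec:conv}

\subsection{A common approximation of $L^D_M$ and $L^N_M$}

Our first estimate is deterministic.

\begin{proposition}\label{prop:sandwich}
For every locally integrable $V\ge0$ and every $M\ge k$,
\[
A_M(V)\le L^D_M(2t)\le L^N_M(2t)\le A_M(V)+3^{1-k}.
\]
\end{proposition}

\begin{proof}
The laws of $X_t$ and $X^M_t$ are absolutely continuous, so $T_t^{D,M}$ and $T_t^{N,M}$ have nonnegative kernels $p^D_V$ and $p^N_V$. In this proof all kernels are considered on $\cG_M\times\cG_M$.

We first remove the potential. For a path starting in $\cG_M$, the event $S_t<\sigma$ implies $t<\tau_{\cG_M}$, because $S$ is right-continuous. This in turn implies $X=X^M$ on $[0,t]$. Hence
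\[
q_V\le p^D_V\le p^N_V .
\]
The difference $p^N_V-q_V$ is the kernel of $f\mapsto\ex_x[\ee^{-\int_0^tV(X^M_s)\dd s}f(X^M_t);\,S_t\ge\sigma]$. Thus both $p^N_V-q_V$ and $p^N_V+q_V$ are nonnegative and can only grow when $V$ is replaced by $0$. Multiplying, we get
\[
(p^N_V)^2-q_V^2\le(p^N_0)^2-q_0^2 .
\]
The set $\cV_k\cap\cG_M$ has $r\le3\cdot3^{M-k}$ points. In view of \eqref{eq:HS}, it remains to prove that
\begin{equation}\label{eq:rank}
\iint(p^N_0)^2\le r+\iint q_0^2 .
\end{equation}

Let $-H$ and $-H'$ be the self-adjoint generators in $L^2(\cG_M,m)$ of $Z^M$ and of $Z^M$ killed at $\sigma$. By \eqref{eq:sigma} the kernel of $\ee^{-uH'}$ is at most $g(u,\cdot,\cdot)$. So this operator is compact, and the spectrum of $H'$ consists of eigenvalues $\mu'_1\le\mu'_2\le\dots$ tending to infinity. For bounded Borel $f$, the strong Markov property at $\sigma$ gives
\[
(1+H)^{-1}f(x)-(1+H')^{-1}f(x)=\sum_{v\in\cV_k\cap\cG_M}\ex_x\big[\ee^{-\sigma};\,Z^M_\sigma=v\big]\ \ex_v\Big[\int_0^\infty\ee^{-u}f(Z^M_u)\,\dd u\Big].
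\]
The right-hand side lies in the span of $r$ fixed functions of $x$, so the two resolvents differ by an operator of rank at most $r$. Therefore $H$ also has compact resolvent, and by the min--max principle its eigenvalues $\mu_1\le\mu_2\le\dots$ satisfy $\mu_{j+r}\ge\mu'_j$.

Since $S$ is independent of $Z$, the function $p^N_0$ is the kernel of $\int\ee^{-uH}\eta_t(\dd u)=\ee^{-t\phi(H)}$. Likewise $q_0$ is the kernel of $\ee^{-t\phi(H')}$. As $\phi$ is nonnegative and nondecreasing,
\[
\iint(p^N_0)^2=\sum_{j\ge1}\ee^{-2t\phi(\mu_j)}\le r+\sum_{j\ge1}\ee^{-2t\phi(\mu'_j)}=r+\iint q_0^2<\infty,
\]
which is \eqref{eq:rank}.
\end{proof}

\subsection{Convergence of expectations}

We return to $V=V_{\cP}$. From here on, the Markov process enters only through Lemma \ref{lem:cell} and Proposition \ref{prop:sandwich}.

Let $2k\le n\le M$, and write $\widehat\Delta$ for the $n$-cell containing $\Delta$. We truncate $A_M(V_{\cN})$ by letting each $k$-cell feel only the points of its own $n$-cell:
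\[
\widetilde A_{n,M}(\cN)=3^{k-M}\sum_{\Delta\subset\cG_M}\Theta_\Delta\big(V_{\cN\cap\widehat\Delta}\big).
\]
Call a random countable set $\cN$ \emph{$n$-Poisson} if its restriction to each $n$-cell is a Poisson cloud with intensity $\nu m$. The restrictions to different cells may be dependent. Each term of $\widetilde A_{n,M}(\cN)$ involves a single $n$-cell, so
\begin{equation}\label{eq:same}
\EQ\widetilde A_{n,M}(\cN)\ \text{ is the same for all $n$-Poisson sets }\cN .
\end{equation}
Summing over the $n$-cells, we also have $\EQ\sum_{y\in\cN}f(y)=\nu\int f\,\dd m$ for every Borel $f\ge0$.

\begin{lemma}\label{lem:trunc}
Under {\bf (W2)} there is a summable sequence $(\varepsilon_n)$ such that for $2k\le n\le M$ and every $n$-Poisson set $\cN$,
\[
\EQ\big|\widetilde A_{n,M}(\cN)-A_M(V_{\cN})\big|\le\varepsilon_n .
\]
\end{lemma}

\begin{proof}
The difference is the average of the numbers $D_\Delta=\Theta_\Delta(V_{\cN\cap\widehat\Delta})-\Theta_\Delta(V_{\cN})\in[0,K]$. Put $j=\lceil n/2\rceil\geq k$. Call $\Delta$ a corner cell if it lies in one of the three $j$-cells of $\widehat\Delta$ that contain a vertex of $\widehat\Delta$. The proportion of corner cells is $3^{1+j-n}$.

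If $\Delta$ is not a corner cell, then a path from $x\in\Delta$ to the complement of $\widehat\Delta$ must cross one of those $j$-cells from one vertex to another. Its length is at least $2^j>2^{n/4}$, so $B(x,2^{n/4})\subset\widehat\Delta$. Lemma \ref{lem:cell}(b) with $U'=V_{\cN\setminus\widehat\Delta}$ now gives
\[
\EQ D_\Delta\le K3^{-k}\nu\int_\Delta\int_{\cG\setminus\widehat\Delta}W(x,y)\,m(\dd y)\,m(\dd x)\le K\nu\delta_n .
\]
We may therefore take $\varepsilon_n=K\big(3^{1-\lfloor n/2\rfloor}+\nu\delta_n\big)$.
\end{proof}

\begin{proposition}\label{prop:mean}
Under {\bf (W2)} and {\bf (W3)} the sequence $a_M=\EQ A_M(V)$ converges.
\end{proposition}

\begin{proof}
Fix $n\ge\max\{2k,M_0\}$. Consider the periodized cloud $\cP^*=\pi_n^{-1}(\cP\cap\cG_n)$ and its potential $V^*=V_{\cP^*}$. Both $\cP$ and $\cP^*$ are $n$-Poisson, so \eqref{eq:same} and Lemma \ref{lem:trunc} yield
\begin{equation}\label{eq:star}
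|a_M-\EQ A_M(V^*)|\le2\varepsilon_n,\qquad M\ge n .
\end{equation}
For each $i\ge n$, the set $\cP^*$ is a disjoint union of fibres of $\pi_i$, by \eqref{eq:comp}. Summing {\bf (W3)} over these fibres, we obtain $V^*\circ\pi_i\le V^*\circ\pi_{i+1}$. Every $x$ satisfies $\pi_i(x)=x$ for large $i$, and hence $V^*\circ\pi_n\le V^*$. By Lemma \ref{lem:cell}(a) and (c),
\[
A_M(V^*)\le A_M(V^*\circ\pi_n)=A_n(V^*),\qquad M\ge n .
\]
Taking expectations and applying \eqref{eq:star} to both sides, we get $a_M\le a_n+4\varepsilon_n$ for all $M\ge n$. Thus $\limsup_Ma_M\le\liminf_na_n$. The limit is finite because $0\le a_M\le K$.
\end{proof}

\subsection{The fluctuations lemma}

\begin{lemma}\label{lem:fluct}
Under {\bf (W2)} one has $A_M(V)-a_M\to0$, $\qpr$-almost surely.
\end{lemma}

\begin{proof}
Let $M\ge4k$ and $n=\lfloor M/2\rfloor$. Grouping its terms by $n$-cells, we see that $\widetilde A_{n,M}(\cP)$ is the average of $3^{M-n}$ independent random variables with values in $[0,K]$. Its standard deviation is therefore at most $K3^{-M/4}$. By Lemma \ref{lem:trunc},
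\[
\EQ|A_M(V)-a_M|\le2\varepsilon_{\lfloor M/2\rfloor}+K3^{-M/4}.
\]
The right-hand side is summable in $M$, so $\sum_M|A_M(V)-a_M|<\infty$ almost surely.
\end{proof}

\subsection{Conclusion}\label{sec:end}

\begin{theorem}\label{th:main}
Let the subordinator satisfy Assumption \ref{ass} and let $W$ satisfy {\bf (W1)}--{\bf (W3)}. Then there is a nonrandom Radon measure $l$ on $\mathbb R_+$ such that, $\qpr$-almost surely, both $l^D_M$ and $l^N_M$ converge vaguely to $l$ as $M\to\infty$.
\end{theorem}

\begin{proof}
Fix $t>0$. By Proposition \ref{prop:mean} and Lemma \ref{lem:fluct}, for each $k\ge1$ the corresponding averages $A_M(V)$ converge almost surely to a finite constant $\alpha_k$. By Proposition \ref{prop:sandwich}, almost surely
\[
\alpha_k\le\liminf_{M\to\infty}L^\bullet_M(2t)\le\limsup_{M\to\infty}L^\bullet_M(2t)\le\alpha_k+3^{1-k},\qquad k\ge1,\quad\bullet\in\{D,N\}.
\]
Hence $L^D_M(2t)$ and $L^N_M(2t)$ converge almost surely to the finite constant $L(2t):=\sup_k\alpha_k$.

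We now work on the event of full probability where this holds for $2t=1,2,3,\dots$. Let $\rho^\bullet_M$ be the image of $\ee^{-\lambda}l^\bullet_M(\dd\lambda)$ under $\lambda\mapsto\ee^{-\lambda}$, regarded as a measure on $[0,1]$. For $i\geq 0$ its $i$-th moment is $L^\bullet_M(i+1)$, which tends to $L(i+1)$. By the Weierstrass theorem, $\rho^\bullet_M$ converges weakly to the unique measure $\rho$ on $[0,1]$ with these moments. This measure is nonrandom and does not depend on $\bullet$. If $f\in C_c(\mathbb R_+)$, then $\tilde f(z)=f(-\log z)/z$, with $\tilde f(0)=0$, is continuous on $[0,1]$, and
\[
\int f\,\dd l^\bullet_M=\int\tilde f\,\dd\rho^\bullet_M\longrightarrow\int\tilde f\,\dd\rho .
\]
The limit is a positive linear functional of $f$, and it defines the measure $l$.
\end{proof}

\begin{remark}
In \cite{KP} it is also assumed that $\int_1^\infty\eta_t(u,\infty)\,u^{-1}\dd u<\infty$. This does not follow from Assumption \ref{ass}. For example, let $S_t=t+J_t$, where $J$ is a compound Poisson process of rate one whose jumps exceed $u\ge\ee$ with probability $1/\log u$. Assumption \ref{ass} holds because $S_t\ge t$. On the other hand $\eta_t(u,\infty)\ge(1-\ee^{-t})/\log u$ for $u\ge\ee$, so the integral diverges.
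\end{remark}

\begin{thebibliography}{99}

\bibitem{BKOP1} H. Balsam, K. Kaleta, M. Olszewski, K. Pietruska-Pa{\l}uba, \emph{Density of states for the Anderson model on nested fractals}, arXiv:2303.05980 (2023).

\bibitem{BKOP2} H. Balsam, K. Kaleta, M. Olszewski, K. Pietruska-Pa{\l}uba, \emph{IDS for subordinate Brownian motions in Poisson random environment on nested fractals}, arXiv:2602.22348 (2026).

\bibitem{BP} M. T. Barlow, E. A. Perkins, \emph{Brownian motion on the Sierpinski gasket}, Probab. Theory Related Fields 79 (1988), 543--623.

\bibitem{CL} R. Carmona, J. Lacroix, \emph{Spectral Theory of Random Schr\"odinger Operators}, Birkh\"auser, Boston, 1990.

\bibitem{F} M. Fukushima, \emph{Dirichlet forms, diffusion processes and spectral dimensions for nested fractals}, in: Ideas and Methods in Mathematical Analysis, Stochastics, and Applications, Vol. 1, Cambridge Univ. Press, 1992, 151--161.

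\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, Berlin, 2011.

\bibitem{KOP} K. Kaleta, M. Olszewski, K. Pietruska-Pa{\l}uba, \emph{Reflected Brownian motion on simple nested fractals}, Fractals 27 (2019), 1950104; arXiv:1804.04228.

\bibitem{KP} K. Kaleta, K. Pietruska-Pa{\l}uba, \emph{Integrated density of states for Poisson--Schr\"odinger perturbations of subordinate Brownian motions on the Sierpi\'nski gasket}, Stochastic Process. Appl. 125 (2015), 1244--1281; arXiv:1310.1027.

\bibitem{KL} J. Kigami, M. L. Lapidus, \emph{Weyl's problem for the spectral distribution of Laplacians on p.c.f. self-similar fractals}, Comm. Math. Phys. 158 (1993), 93--125.

\bibitem{PP} K. Pietruska-Pa{\l}uba, \emph{The Lifschitz singularity for the density of states on the Sierpinski gasket}, Probab. Theory Related Fields 89 (1991), 1--33.

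\bibitem{Sh} T. Shima, \emph{Lifschitz tails for random Schr\"odinger operators on nested fractals}, Osaka J. Math. 29 (1992), 749--770.

\bibitem{SWZ} L. Shou, W. Wang, S. Zhang, \emph{Spectrum and Lifshitz tails for the Anderson model on the Sierpinski gasket graph}, arXiv:2412.13583 (2024).

\bibitem{SV} R. Song, Z. Vondra\v{c}ek, \emph{Potential theory of subordinate killed Brownian motion in a domain}, Probab. Theory Related Fields 125 (2003), 578--592.

\bibitem{Sz} A.-S. Sznitman, \emph{Brownian Motion, Obstacles and Random Media}, Springer, Berlin, 1998.

\end{thebibliography}

\end{document}
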